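\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{exs}{Examples}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eu}{\mathbf{h}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcU}{\mathcal{U}}
\DeclareMathOperator{\Perf}{Perf}
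\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ad}{ad}

\title{K-theory of rational Cherednik algebras and their quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 19D50; Secondary 16S80, 19D55, 46L80}
\keywords{K-theory, periodic cyclic homology, rational Cherednik algebras, category $\mcO$, generalized Weyl algebras}

\begin{document}

\begin{abstract}
We determine the homotopy $K$-theory, topological $K$-theory and periodic cyclic homology of every quotient of a rational Cherednik algebra $H_c(W,\fh)$ and of its spherical subalgebra, for all finite groups $W$ and all parameters $c$. Each of these algebras has the invariants of $\CC^r$, where $r$ is the number of simple objects in its category $\mcO$. The result is integral and needs no hypothesis on global dimension. As a consequence, the $W$-characters of the finite dimensional simple $H_c(W,\fh)$-modules form part of a $\ZZ$-basis of the character ring of $W$.
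\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Cuntz's bivariant theory $kk^{alg}$ \cite{Cu} attaches topological $K$-groups to every complex algebra of countable dimension. Its first application, in the same paper, was to show that the Weyl algebra has the invariants of $\CC$. Building on work of Gabriel and Grensing \cite{GG}, Guti\'errez and Valqui \cite{GV} extended this to generalized Weyl algebras $\CC[h](\sigma,P)$. When $\sigma$ is a nontrivial translation and $P$ has $r\geq 1$ distinct roots, they found the invariants of $\CC^r$. There is no torsion and no odd part, even when $P$ has multiple roots and the global dimension is infinite.

These algebras are the rank one members of a large family, introduced in \cite{EG}.

\begin{defn*}
Let $W\subset GL(\fh)$ be a finite group. For each reflection $s\in W$ let $\alpha_s\in\fh^*$ be an equation of its fixed hyperplane, and let $s\mapsto c_s\in\CC$ be a conjugation invariant function. The \emph{rational Cherednik algebra} $H=H_c(W,\fh)$ is the algebra of operators on $\CC(\fh)$ generated by $\CC[\fh]$, by $W$ and by the Dunkl operators
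\[
T_y=\partial_y+\sum_s c_s\,\frac{\alpha_s(y)}{\alpha_s}\,(s-1),\qquad y\in\fh .
\]
Its \emph{spherical subalgebra} is $e_WHe_W$, where $e_W=|W|^{-1}\sum_{w}w$. Its \emph{category} $\mcO$ consists of the finitely generated modules on which $\fh^*$ acts locally nilpotently. The simple objects $L(\tau)$ of $\mcO$ are indexed by $\tau\in\Irr W$.
\end{defn*}

The $K$-theory of $H$ itself is given by Quillen's theorem on filtered rings \cite{Qu}. This also covers $e_WHe_W$ when it is Morita equivalent to $H$. At the remaining parameters, called aspherical, $e_WHe_W$ has infinite global dimension \cite{Et} and the theorem no longer computes its $K$-theory. Nor does it apply to general quotients of $H$, whose associated graded rings are singular.

Besides \cite{GV}, the closest earlier results known to us are the following. Hodges \cite{Ho} computed $K_0$ in rank one when $P$ has simple roots. Holland and Polo \cite{HP} studied the Grothendieck groups of minimal primitive quotients of enveloping algebras. Bellamy, Dodd, McGerty and Nevins \cite{BDMN} computed $K_0$ and cyclic homology for quantizations of certain smooth symplectic varieties, with applications to cyclotomic Cherednik algebras at spherical parameters.

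In this article we treat all groups, parameters and ideals. We do so for every \emph{homology theory} $E$, by which we mean a localizing invariant that is polynomially homotopy invariant and truncating (Definition~\ref{def:theory}). Examples are homotopy $K$-theory $KH$ with coefficients in any algebra, and periodic cyclic homology $HP$. Our main result is Theorem~\ref{thm:main}, which contains the following statement.

\begin{mainthm}
Let $I$ be a two-sided ideal of $H$, let $e\in H/I$ be an idempotent and let $A=e(H/I)e$. Let $r$ be the number of $\tau\in \Irr W$ with $IL(\tau)=0$ and $eL(\tau)\neq0$. Then $KH_0(A)\cong\ZZ^r$, and any basis of this group induces an equivalence
\[
E(\CC)^r\simeq E(A)
\]
for every homology theory $E$.
\end{mainthm}

In particular, the topological $K$-groups of $A$ in the sense of Cuntz and Thom \cite{CuT} are $\ZZ^r$ and $0$, and the Chern character identifies their complexifications with $HP_*(A)$. The table shows some special cases.

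\begin{table}[htb]
\begin{tabular}{|l|l|}
\hline
Algebra & $r$ counts \\ \hline
$H/I$ & simple objects of $\mcO$ killed by $I$ \\ \hline
$e_WHe_W$ & simple objects of $\mcO$ with a nonzero $W$-fixed vector \\ \hline
$e_WHe_W=\CC[h](\sigma,P)$, $W$ cyclic & distinct roots of $P$, as in \cite{GV} \\ \hline
$e_WHe_W$, $W=S_n$, $c=-\frac ad\in(-1,0)$ & partitions of $n$ with no part divisible by $d$ \\ \hline
\end{tabular}
\end{table}

The computation in \cite{GV} reduces to the degree zero part of the algebra, which is commutative. In higher rank that part is no simpler than the algebra itself. We argue instead in three steps, for $B=H/I$.

First, we filter the perfect complexes over $B$ by their support in $\fh/W$. By a version of the Bezrukavnikov--Etingof isomorphism \cite{BE}, near each stratum $B$ is built from differential operators along the stratum and a quotient of a smaller Cherednik algebra in the transversal direction.

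Second, we use a projective generator of the transversal category $\mcO$ to replace the transversal algebra by a semisimple one. The endomorphisms of this generator have no homology of positive weight. This is a finite condition, so the replacement remains valid over $\ZZ_p$ for suitable primes $p$. It follows that $KH(B)$ is a perfect module over $K(\CC)$ which can be computed modulo $p$.

Third, in characteristic $p$ we divide by the $p$-centre. This does not change $KH[1/p]$, and it leaves a finite dimensional algebra with $r$ simple modules. Using two primes gives the integral result. The idea of passing to characteristic $p$ with parameters in $\FF_p$ comes from \cite{BFG}.

Our argument goes through dg categories, and we do not claim an isomorphism $A\cong\CC^r$ in the category $\mathfrak{KK}^{alg}$ itself. We also leave open the case of symplectic reflection algebras whose group preserves no Lagrangian subspace.

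Section~\ref{sec:basic} collects the facts on homology theories and supports that we need. Section~\ref{sec:weyl} treats Weyl algebras and their localizations along hyperplane arrangements. Section~\ref{sec:cher} describes the local structure and the $p$-centre of $H$. Section~\ref{sec:main} proves the main theorem and gives its consequences.

\section{Basic results on homology theories}\label{sec:basic}

Throughout, $p$ is a prime, $R=\ZZ_p$ and $\FF=\overline{\FF}_p$. The base ring $k$ is $\CC$, $R$ or $\FF$, and a subscript $\FF$ denotes base change from $R$. Modules are left modules and complexes are indexed homologically. An auxiliary $\ZZ$-grading is called a grading by \emph{weights}, and its components are written $A_n$.

\subsection{Homology theories}

Let $\mcU$ be the universal localizing invariant of small dg categories over $k$ that commutes with filtered colimits. The spectrum of maps from $\mcU(k)$ to $\mcU(\mcC)$ is the nonconnective $K$-theory $K(\mcC)$ \cite{CiT, BGT}.

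\begin{defn}\label{def:theory}
A \emph{homology theory} over $k$ is a composite $E=\Phi\circ\mcU$, where $\Phi$ is an exact functor to spectra, such that
\begin{itemize}
\item[(H)] $E(\mcC)\to E(\mcC[t])$ is an equivalence for every $\mcC$;
\item[(T)] $E(A)\to E(H_0A)$ is an equivalence for every connective dg algebra $A$.
\end{itemize}
A dg functor is a \emph{homology equivalence} if every homology theory inverts it. For a nonunital algebra $J$, we let $E(J)$ be the fibre of $E(J^+)\to E(k)$.
\end{defn}

Homotopy $K$-theory $KH(\mcC)=|K(\mcC\otimes k[\Delta^\bullet])|$ is a homology theory, and so is $HP$ when $k=\CC$; see \cite[\S3]{LT} for (T). If $E$ is a homology theory, so is $E(-\otimes^L_kD)$ for any algebra $D$. Likewise, given $k\to k'$, a theory $E$ over $k'$ gives a theory $E(-\otimes^L_kk')$ over $k$.

\begin{lem}\label{lem:formal}
Let $E$ be a homology theory.
\begin{enumerate}
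\item For an ideal $J$ of an algebra $A$, the sequence $E(J)\to E(A)\to E(A/J)$ is a fibre sequence. If $J$ is nilpotent, then $E(J)=0$.
\item If a dg algebra $A$ is graded by weights which are all $\geq0$ or all $\leq0$, then $E(A_0)\simeq E(A)$. If a power of a graded algebra $J$ lies in positive weights, then $E(J)=0$.
\item For an idempotent $e$ of a unital algebra $A$, the sequence $E(eAe)\to E(A)\to E(A/AeA)$ is a fibre sequence.
\item If $\left(\begin{smallmatrix}J&P\\Q&J'\end{smallmatrix}\right)$ is a Morita context of nonunital algebras with $PQ=J$ and $QP=J'$, then $E(J)\simeq E(J')$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is \cite[Theorem B]{LT}. For (2), apply (H) to the homomorphism $A\to A[t]$ that multiplies $A_n$ by $t^{|n|}$, and then use (1).

For (3), the quotient of $\Perf(A)$ by the subcategory generated by $Ae$ is Morita equivalent to a dg algebra whose underlying complex is the cone of $Ae\otimes^L_{eAe}eA\to A$. It is connective with $H_0=A/AeA$, so (T) applies.

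For (4), put $\Omega=\left(\begin{smallmatrix}J^+&P\\Q&J'^+\end{smallmatrix}\right)$. Each diagonal idempotent generates an ideal with quotient $k$. By (3), both $E(J)$ and $E(J')$ are the fibre of $E(\Omega)\to E(k\times k)$.
\end{proof}

\subsection{Cellular categories}

Since $\Phi$ is exact, it gives a natural map $K(\mcC)\otimes_{K(k)}E(k)\to E(\mcC)$. Applying it to $\mcC\otimes k[\Delta^\bullet]$ and using (H), we obtain
\begin{equation}\label{eq:assembly}
KH(\mcC)\otimes_{K(k)}E(k)\longrightarrow E(\mcC).
\end{equation}
For our base rings, $K(k)=KH(k)$ is a connective ring spectrum with $\pi_0=\ZZ$.

\begin{defn}
A dg category $\mcC$ is \emph{cellular} if $KH(\mcC)$ is a perfect $K(k)$-module and \eqref{eq:assembly} is an equivalence for every $E$. In this case
\[
\Gamma(\mcC)=KH(\mcC)\otimes_{K(k)}\ZZ
\]
is a perfect complex of abelian groups.
\end{defn}

Finite products of matrix algebras over $k$ are cellular. Cellularity is invariant under homology equivalences. If it holds for two terms of an exact sequence of dg categories, it holds for the third.

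\begin{lem}\label{lem:cell}
Let $\mcC$ be cellular over $k$.
\begin{enumerate}
\item For $k\to k'$, the category $\mcC'=\mcC\otimes^L_kk'$ is cellular over $k'$, and $\Gamma(\mcC')\simeq\Gamma(\mcC)$ naturally.
\item If $\Gamma(\mcC)\simeq\ZZ^r$, in degree $0$, then $KH_0(\mcC)=H_0\Gamma(\mcC)$, and any basis of this group induces $E(k)^r\simeq E(\mcC)$ for every $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The theory $KH(-\otimes^L k')$ gives $KH(\mcC')\simeq KH(\mcC)\otimes_{K(k)}K(k')$. Under this identification, the map \eqref{eq:assembly} for $\mcC'$ and $E$ is the map \eqref{eq:assembly} for $\mcC$ and $E(-\otimes^L k')$.

(2) The functor $-\otimes_{K(k)}\ZZ$ preserves the lowest nonzero homotopy group of a module that is bounded below. Hence $KH(\mcC)$ is connective with $\pi_0=\ZZ^r$. For the same reason the cone of the resulting map $K(k)^r\to KH(\mcC)$ vanishes. Now use \eqref{eq:assembly}.
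\end{proof}

\subsection{Perfect complexes with supports}

Let $Z$ be a commutative noetherian $k$-algebra. A \emph{$Z$-ring} is a dg algebra $A$ with a homomorphism $Z\to A$ such that $\ad z$ is locally nilpotent on $A$ for all $z\in Z$. The Ore localizations $A[f^{-1}]$, $f\in Z$, then exist.

Let $S=\{f\neq0,\ g_1=\dots=g_m=0\}\subset\Spec Z$. Let $\mathsf D_S(A)$ be the full subcategory of the derived category of $A$ formed by the complexes on whose homology $f$ acts invertibly and the $g_i$ act locally nilpotently. Such homology is a union of modules over the rings $Z[f^{-1}]/(g_1,\dots,g_m)^n$, so $\mathsf D_S(A)$ depends only on the set $S$. It is compactly generated by $A[f^{-1}]\otimes_ZK(g_1,\dots,g_m)$, where $K(g_1,\dots,g_m)$ is the Koszul complex. We write $\Perf_S(A)$ for its compact objects. By the localization theorem \cite{Ne}, each $z\in Z$ gives an exact sequence, natural in $A$,
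\begin{equation}\label{eq:loc}
\Perf_{S\cap\{z=0\}}(A)\to\Perf_S(A)\to\Perf_{S\cap\{z\neq0\}}(A).
\end{equation}

\begin{lem}\label{lem:nil}
Let $A\to A'$ be a map of connective $Z$-rings which on $H_0$ is surjective with nilpotent kernel. Then $\Perf_S(A)\to\Perf_S(A')$ is a homology equivalence.
\end{lem}

\begin{proof}
Using \eqref{eq:loc} and induction on $m$, we may assume $m=0$. The map $A[f^{-1}]\to A'[f^{-1}]$ satisfies the same hypothesis, so (T) and Lemma~\ref{lem:formal}(1) apply.
\end{proof}

\subsection{Weighted generators}

Let $G$ be a finite group and $B=\bigoplus_{g\in G}B_{(g)}$ a $G$-graded dg algebra. For an algebra $A$ with an action of $G$, let $A\#B$ be $A\otimes_kB$ with the product
\[
(a\otimes b)(a'\otimes b')=a\,g(a')\otimes bb',\qquad b\in B_{(g)} .
\]
It is again $G$-graded, and $A\#(A'\#B)=(A\otimes A')\#B$.

We call a $G$-graded algebra $C$ \emph{split} if each $C_{(g)}$ contains a unit and, for each subgroup $N$, the algebra $C_N=\bigoplus_{g\in N}C_{(g)}$ is a finite product of matrix algebras over $k$. We allow $C=0$.

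The next definition makes sense over any commutative noetherian base ring.

\begin{defn}\label{def:gen}
Let $B$ be a flat algebra with compatible gradings by $G$ and by weights. Suppose that $B$ is a $Z$-ring through a map $Z\to B_{(1)}$, and let $Y\subset\Spec Z$ be closed. Let $P$ be a bounded complex of finitely generated projective $B_{(1)}$-modules, graded by weights, and let
\[
\mcE=P^\vee\otimes_{B_{(1)}}B\otimes_{B_{(1)}}P
\]
be the dg algebra of endomorphisms of $B\otimes_{B_{(1)}}P$, acting on the right. It is graded by $G$ and by weights. We call $P$ a \emph{weighted generator} for $(B,Y)$ if
\begin{itemize}
\item[(P1)] $P$ generates $\Perf_Y(B_{(1)})$ as a thick subcategory;
\item[(P2)] $H_i(\mcE)_n=0$ when $n>0$, and when $n=0$ and $i<0$;
\item[(P3)] $H_0(\mcE)_0$ has a nilpotent $G$-graded ideal whose quotient $C$ is split.
\end{itemize}
\end{defn}

The following proposition takes the place of d\'evissage, which is not available in infinite global dimension.

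\begin{prop}\label{prop:weight}
Let $k=R$, let $P$ be a weighted generator for $(B,Y)$, and let $A$ be a unital algebra with an action of $G$.
\begin{enumerate}
\item $\Perf_Y(A\#B)$ is connected to $A\#C$ by a chain of homology equivalences, natural in $A$.
\item Suppose that $A$ is an $\FF$-algebra on which $G$ acts $\FF$-linearly. Let $z_1,\dots,z_m\in B_{(1),\FF}$ be homogeneous of negative weights and central in $B_\FF$. Then
\[
\Perf_Y(A\#B)\to\Perf_Y\big((A\#B)/(z_1,\dots,z_m)\big)
\]
is a homology equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By (P1), the complex $(A\#B)\otimes_{B_{(1)}}P$ generates $\Perf_Y(A\#B)$. Since $B_{(1)}$ commutes with $A$, its endomorphism algebra is $A\#\mcE$. Thus $\Perf_Y(A\#B)\simeq\Perf(A\#\mcE)$. Consider the maps of $G$-graded dg algebras
\[
\mcE\hookleftarrow\mcE_{\leq0}\hookleftarrow\mcE_0\hookleftarrow\tau_{\geq0}\mcE_0\to C,
\]
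where the subscripts of $\mcE$ refer to weights. By (P2), the first and third are quasi-isomorphisms of bounded complexes of flat $R$-modules. They therefore remain quasi-isomorphisms after applying $A\#-$. The second becomes a homology equivalence by Lemma~\ref{lem:formal}(2), and the last by (T), (P3) and Lemma~\ref{lem:formal}(1).

(2) Let $B'=B_\FF\otimes\bigwedge(\zeta_1,\dots,\zeta_m)$ be the Koszul dg algebra with $d\zeta_i=z_i$, where $\zeta_i$ has the weight of $z_i$. Put $\mcE'=P^\vee\otimes B'\otimes P$. The complex $\mcE'/\mcE_\FF$ has a finite filtration whose quotients are shifted copies of $\mcE_\FF$ with weights strictly lowered. By (P2) it is acyclic in weights $\geq0$. So $\mcE'$ is acyclic in positive weights, and $\mcE_\FF\to\mcE'$ is a quasi-isomorphism in weight $0$.

The first two steps of the chain in (1) now show that $\Perf_Y(A\#B)\to\Perf_Y(A\#B')$ is a homology equivalence, where $A\#B'$ is formed over $\FF$. Since $H_0(A\#B')=(A\#B)/(z_1,\dots,z_m)$, Lemma~\ref{lem:nil} finishes the proof.
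\end{proof}

\section{Weyl algebras with coefficients}\label{sec:weyl}

In this section $G$ is a finite group whose order is invertible in $k$, and $V$ is a free $k$-module of finite rank with an action of $G$. We write $\mcD(V)$ for the Weyl algebra, generated by $k[V]$ and commuting elements $\partial_v$, linear in $v\in V$, with $[\partial_v,x]=x(v)$ for $x\in V^*$. We give $x$ weight $1$ and $\partial_v$ weight $-1$. For a principal open set $U\subset V$, the corresponding localization is $\mcD(U)$.

\subsection{The Toeplitz extension}

We need an equivariant form of Cuntz's theorem on the Weyl algebra. The proof combines the Toeplitz extension of \cite{Cu, GG, GV} with Atiyah's rotation argument \cite{At}.

\begin{prop}\label{prop:weyl}
For every unital $G$-graded algebra $C$, the inclusion $\iota_C:C\to\mcD(V)\#C$ is a homology equivalence.
\end{prop}

\begin{proof}
Let $\mcD_1=k\langle x,\partial\rangle$ be the first Weyl algebra and $h=x\partial$. In $k\langle\mathsf S,\mathsf S^*\rangle/(\mathsf S^*\mathsf S-1)$ we have the matrix units $e_{ij}=\mathsf S^i(1-\mathsf S\mathsf S^*)\mathsf S^{*j}$. Let $\mcT$ be the subalgebra of the tensor product of these two algebras generated by $\xi=\mathsf S\otimes x$ and $\eta=\mathsf S^*\otimes\partial$. Writing $h$ also for $1\otimes h$, we have
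\[
\eta\xi=h+1,\qquad h\xi=\xi(h+1),\qquad \eta h=(h+1)\eta .
\]
The elements $\xi^ih^l\eta^j$ are linearly independent, so these are defining relations. Hence $\mcT$ has a character, given by $\xi,\eta\mapsto0$ and $h\mapsto-1$.

The kernel $\Lambda$ of $\mcT\to\mcD_1$ is generated by $h-\xi\eta=e_{00}\otimes h$, so
\[
\Lambda=\bigoplus_{i,j}e_{ij}\otimes x^ihk[h]\partial^j .
\]
Put $P=\bigoplus_ie_{i0}\otimes x^ihk[h]$ and $Q=\bigoplus_je_{0j}\otimes k[h]\partial^j$. Then $PQ=\Lambda$ and $QP=e_{00}\otimes hk[h]$, and these four spaces form a Morita context.

Choose a finite $G$-set $X$ such that $V$ is a direct summand of $k^X$. Then $\mcD(V)\subset\mcD_1^{\otimes X}$ equivariantly. Filter $\mcT^{\otimes X}$ by the ideals $J_n$ spanned by tensors with at least $n$ factors in $\Lambda$. The filtration is $k$-linearly split, and
\[
J_n/J_{n+1}=\prod_{X'\subset X,\ |X'|=n}\Lambda^{\otimes X'}\otimes\mcD_1^{\otimes X\setminus X'} .
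\]
Tensor powers of $P$ and $Q$ give a $G$-equivariant Morita context, with surjective products, between this algebra and
\[
\prod_{|X'|=n}(hk[h])^{\otimes X'}\otimes\mcD_1^{\otimes X\setminus X'} .
\]
For $n\geq1$, the total degree in the factors $hk[h]$ is a positive $G$-invariant grading of the latter. So $E((J_n/J_{n+1})\#C)=0$ by Lemma~\ref{lem:formal}, for every $E$. We obtain a map
\[
\varepsilon_C:E(\mcD(V)\#C)\to E(\mcD_1^{\otimes X}\#C)\xleftarrow{\ \simeq\ }E(\mcT^{\otimes X}\#C)\to E(C),
\]
where the last arrow comes from the character. It is natural in $C$ and left inverse to $E(\iota_C)$.

Put $C'=\mcD(V)\#C$. The maps $\iota_{C'}$ and $1\#\iota_C$ from $C'$ to $\mcD(V)\#C'=\mcD(V\oplus V)\#C$ differ by the automorphism $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ of $V\oplus V$. This is a product of elementary matrices, so the two maps are polynomially homotopic. Therefore
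\[
\mathrm{id}=\varepsilon_{C'}E(\iota_{C'})=\varepsilon_{C'}E(1\#\iota_C)=E(\iota_C)\varepsilon_C. \qedhere
\]
\end{proof}

\subsection{Hyperplane arrangements}\label{sec:arr}

An \emph{arrangement} in $V$ is a finite set of pairwise nonproportional nonzero forms $\alpha\in V^*$, permuted by $G$ up to units, such that every subset spans a direct summand of $V^*$. A \emph{flat} is the common kernel of a subset of these forms. We identify subsets of $\Spec k[V]^G$ with $G$-stable subsets of $\Spec k[V]$.

Given a flat $F$, let $N\subset G$ be its stabilizer and let $F'$ be an $N$-stable complement. Put
\[
\delta=\prod_{\alpha|_F\neq0}\alpha^{|G|}\in k[V]^N,\qquad U=\{\delta\neq0\},\qquad F^\circ=F\cap U,\qquad f=\sum_{g\in G/N}g\delta .
\]
The function $\delta$ vanishes on every flat that does not contain $F$. Hence $f|_F=\delta|_F$, and $f$ vanishes on all flats of rank at most $\operatorname{rank}F$ outside the orbit of $F$. The \emph{stratum} of $F$ is
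\[
S=GF\cap\{f\neq0\}=\coprod_{g\in G/N}gF^\circ,\qquad\text{and}\qquad S\cap U=F^\circ .
\]
Order the orbits of flats by increasing rank. For any $k[V]^G$-ring $A$, the sequences \eqref{eq:loc} give a finite filtration of $\Perf(A)$ whose quotients are the categories $\Perf_S(A)$. The last stratum is the open set $V^\circ$.

\begin{lem}\label{lem:exc}
Let $A$ and $A'$ be algebras with homomorphisms $k[V]\to A$ and $k[U]\to A'$ that make them $k[V]^G$-rings. Suppose that $A$ contains units $u_g$, $g\in G$, with $u_g\varphi=g(\varphi)u_g$ for $\varphi\in k[V]$. Suppose also that $k[U]\otimes_{k[V]}A$ is an $(A',A)$-bimodule, compatibly with its $(k[U],A)$-structure, and is free over $A'$ on the elements $1\otimes u_g$, where $g$ runs over representatives of $N\backslash G$. Then this bimodule induces an equivalence $\Perf_S(A)\simeq\Perf_S(A')$.
\end{lem}

\begin{proof}
On underlying $k[V]$-modules, tensoring with the bimodule is $M\mapsto M[\delta^{-1}]$. The right adjoint sends $M'$ to the sum of its twists by the elements $g^{-1}$, $g\in N\backslash G$. Both functors are exact and preserve $\mathsf D_S$, and the right adjoint is conservative. The unit is the map
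\[
M\to\bigoplus_{g\in N\backslash G}M[(g^{-1}\delta)^{-1}] .
\]
A module in $\mathsf D_S$ is, over $k[V]$, the direct sum of its parts supported on the sets $g^{-1}F^\circ$. The function $g^{-1}\delta$ is invertible on the corresponding part and locally nilpotent on the others. So the unit is an isomorphism on $\mathsf D_S(A)$, and the adjunction restricts to an equivalence.
\end{proof}

We shall use this with $A'=A_N[\delta^{-1}]$, where $A_N$ is an algebra under $k[V]$ which is a $k[V]^N$-ring. Let $\delta_0$ be the pullback of $\delta|_F$ to $V=F\oplus F'$. Then
\begin{equation}\label{eq:straighten}
\Perf_S(A_N[\delta^{-1}])=\Perf_0(A_N[\delta_0^{-1}]),
\end{equation}
where the subscript $0$ denotes the origin of $\Spec k[F']^N$. Indeed, both derived categories consist of the complexes of $A_N$-modules whose homology is a union of modules over infinitesimal neighbourhoods of $F^\circ$.

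\subsection{Reduction modulo $p$}

Now let $k=R$ and assume that $|G|$ divides $p-1$. Write $\FF[\partial^p]$ for the central subalgebra of $\mcD(V)_\FF$ generated by the $\partial_v^p$, and $\fm_G$ for the augmentation ideal of $\FF[\partial^p]^G$. Each flat $R$-algebra $A$ considered below comes with a homomorphism from $\FF[\partial^p]^G$ to the centre of $A_\FF$. We put $\bar A=A_\FF/\fm_GA_\FF$.

\begin{defn}
The algebra $A$ is \emph{good on $S$} if $\Perf_S(A)$ is cellular over $R$ and
\[
KH(\Perf_SA_\FF)[1/p]\to KH(\Perf_S\bar A)[1/p]
\]
is an equivalence. When there is no support condition, we say that $A$ is \emph{good}.
\end{defn}

If two terms of \eqref{eq:loc} are good, so is the third. The identification \eqref{eq:straighten} preserves goodness. So does the equivalence of Lemma~\ref{lem:exc}, provided that $\FF[\partial^p]^G$ acts in the same way on both sides of the bimodule, because the lemma then applies compatibly to $A$, $A_\FF$ and $\bar A$.

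Put $\mcD^-(U)=\mcD(U)_\FF/(\partial_v^p:v\in V)$. Since $\FF[\partial^p]$ is finite over its invariants, the surjection $\overline{\mcD(U)\#C}\to\mcD^-(U)\#C$ has nilpotent kernel for $G$-stable $U$. So we may use $\mcD^-(U)\#C$ when testing goodness of $\mcD(U)\#C$.

\begin{lem}\label{lem:slice}
Let $F$ be a flat and let $W'$ be a normal subgroup of $N$ acting trivially on $F$. Let $B$ be an $N/W'$-graded $R[F']^N$-ring such that $(B,0)$ has a weighted generator, with split algebra $C$. Suppose given a weight preserving homomorphism
\[
\FF[\partial_v^p:v\in F']^{W'}\to B_{(1),\FF}
\]
such that $bq=g(q)b$ for all $q$ in the source and $b\in B_{(g)}$. If $\mcD(F^\circ)\#C$ is good, then $A=\mcD(F^\circ)\#B$ is good on $0$.
\end{lem}

\begin{proof}
The algebra $Q=\FF[\partial^p]^{W'}$ maps to $A_\FF$, and its subalgebra $\FF[\partial^p]^G$ maps to the centre. This defines $\bar A$. Cellularity follows from Proposition~\ref{prop:weight}(1).

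Let $z_1,\dots,z_m$ be homogeneous generators of the augmentation ideal of $\FF[\partial_v^p:v\in F']^N$. Consider
\[
A_\FF\to\mcD^-(F^\circ)\#B\to(\mcD^-(F^\circ)\#B)/(z_1,\dots,z_m).
\]
Both maps induce equivalences on $KH(\Perf_0-)[1/p]$. For the first, this follows from the hypothesis and the naturality in Proposition~\ref{prop:weight}(1). For the second it is Proposition~\ref{prop:weight}(2).

The last algebra and $\bar A$ are quotients of $A_\FF$ by $N$-stable ideals of $Q$ whose radical is the augmentation ideal $Q_+$. Since $Q_+A_\FF=A_\FF Q_+$, both map onto $A_\FF/Q_+A_\FF$ with nilpotent kernel. Apply Lemma~\ref{lem:nil}.
\end{proof}

\begin{prop}\label{prop:arr}
For every arrangement and every split $G$-graded $R$-algebra $C$, the algebra $\mcD(V^\circ)\#C$ is good.
\end{prop}

\begin{proof}
We first show that $\mcD(V)\#C$ is good. It is cellular by Proposition~\ref{prop:weyl}. Let $\Pi=\FF[V]/(x^p:x\in V^*)$, and consider
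\[
C_\FF\to\mcD(V)_\FF\#C\to\mcD^-(V)\#C\to\End(\Pi)\#C\cong\End(\Pi)\otimes C_\FF .
\]
The isomorphism sends $a\otimes b$ to $ag\otimes b$ for $b\in C_{(g)}$. The first arrow is a homology equivalence by Proposition~\ref{prop:weyl}. The third is surjective with kernel generated by the $x^p$. As the weights of $\mcD^-(V)$ are bounded below, a power of this kernel lies in positive weights. So the third arrow is also a homology equivalence.

The ring $K_0(\FF G)$ acts on $KH_*(C_\FF)$ by tensor products, and the composite above induces multiplication by $[\Pi^*]$. Every eigenvalue $\lambda$ of $g\in G$ satisfies $\lambda^p=\lambda$, so $1+\lambda+\dots+\lambda^{p-1}$ equals $p$ if $\lambda=1$ and $1$ otherwise. The Brauer character of $\Pi^*$ is therefore $g\mapsto p^{\operatorname{rank}V^g}$. Hence $\prod_{j=0}^{\operatorname{rank}V}([\Pi^*]-p^j)=0$, and $[\Pi^*]$ is invertible after inverting $p$. So the middle arrow is an equivalence on $KH[1/p]$, as required.

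We now use induction on the rank of $V$. It suffices to show that $\mcD(V)\#C$ is good on the stratum of each flat $F\neq V$. Apply Lemma~\ref{lem:exc} and \eqref{eq:straighten} with $A_N=\mcD(V)\#C_N$ and the bimodule $\mcD(U)\otimes C$. We must show that $\mcD(F^\circ)\#B$ is good on $0$, where $B=\mcD(F')\#C_N$.

Let $P$ be the Koszul resolution of $B_{(1)}/B_{(1)}F'^*$. Then $\mcE$ is quasi-isomorphic to a complex with terms $\bigwedge^iF'\otimes B/BF'^*$, where $\bigwedge^iF'$ has weight $-i$. All its weights are $\leq0$. Its weight zero part is $C_N$, acting on $B/BF'^*$ by right multiplication. So $P$ is a weighted generator with split algebra $C_N$. The set $F^\circ$ is the open stratum of the restricted arrangement in $F$, so $\mcD(F^\circ)\#C_N$ is good by induction. Lemma~\ref{lem:slice}, with $W'=1$, completes the proof.
\end{proof}

\section{Rational Cherednik algebras}\label{sec:cher}

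Fix $(W,\fh,c)$. Choose a $W$-stable arrangement in $\fh$ such that every fixed space $\fh^w$ is a flat. It contains the forms $\alpha_s$. When $k=R$ or $k=\FF$, we assume that all these data are defined over $R$ and that $|W|$ divides $p-1$.

\subsection{Category $\mcO$}

We view $H$ as a subalgebra of $\mcD(\fh^\circ)\rtimes W$. The Dunkl operators commute and satisfy $wT_yw^{-1}=T_{wy}$ and $[T_y,x]\in kW$ for $x\in\fh^*$ \cite{DO, EG}. Comparing symbols gives, over any base,
\[
H=k[\fh]\otimes kW\otimes k[T]=k[T]\otimes kW\otimes k[\fh],
\]
where $k[T]$ is the polynomial ring on the $T_y$. In particular $H$ commutes with base change. It has a filtration with associated graded ring $k[\fh\oplus\fh^*]\rtimes W$. So it is noetherian, and over $\CC$ it has finite global dimension.

The algebra $H$ is graded by weights. The Euler element
\[
\eu=\sum_i x_i\partial_i=\sum_i x_iT_i-\sum_sc_s(s-1)
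\]
lies in $H$ and satisfies $[\eu,a]=na$ for $a\in H_n$. Thus over $\CC$ every ideal is graded. Let $\pi:H_0\to kW$ be the homomorphism with kernel $(H\fh^*)_0$.

Over $\CC$ or $\FF$, each $\tau\in\Irr W$ gives a module $\Delta(\tau)=H\otimes_{k[\fh]\rtimes W}\tau$, where $\fh^*$ kills $\tau$. Its top weight space is $\tau$. Let $L(\tau)$ be its quotient by the largest graded submodule that misses $\tau$. Up to a shift of weights, these are exactly the graded simple modules whose weights are bounded above. For a graded ideal $I$, the top weight space of $I\Delta(\tau)$ is $\pi(I_0)\tau$. Therefore
\begin{equation}\label{eq:top}
IL(\tau)=0\iff\pi(I_0)\tau=0 .
\end{equation}

Over $\CC$, we use the following facts from \cite[\S2]{GGOR}. The element $\eu$ acts locally finitely on every object of $\mcO$. The category $\mcO$ is a highest weight category with simple objects $L(\tau)$. In particular it has a projective generator and finite global dimension. The next lemma is known (see \cite{Et}); we include its short proof.

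\begin{lem}\label{lem:ext}
If $P$ is projective in $\mcO$ and $M\in\mcO$, then $\Ext^i_H(P,M)=0$ for $i>0$.
\end{lem}

\begin{proof}
Let $\mathfrak n=\fh^*\CC[\fh]$ and $M_j=H/H\mathfrak n^j\in\mcO$. A choice of $a$ generators of $P$ gives compatible surjections $M_j^a\to P$ for large $j$, and each of them splits. So $\Ext^i_H(P,M)$ embeds in $\varinjlim_j\Ext^i_H(M_j,M)^a$. Since $H$ is free over $\CC[\fh]$, this is a sum of copies of the local cohomology $H^i_{\mathfrak n}(M)$. It vanishes because $M$ is $\mathfrak n$-torsion.
\end{proof}

\subsection{Restriction to a stratum}\label{sec:res}

We give a Zariski local form of the isomorphism of Bezrukavnikov and Etingof \cite{BE}, in a way that works integrally.

Fix a flat $F$ and use the notation of Section~\ref{sec:arr}, with $G=W$ and $V=\fh$. Let $W'\subset N$ be the pointwise stabilizer of $F$. If $w\notin W'$, the flat $\fh^w$ does not contain $F$, so
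\begin{equation}\label{eq:free}
\fh^w\cap U=\emptyset .
\end{equation}
In particular $\alpha_s$ is invertible on $U$ for $s\notin W'$, and $N/W'$ acts freely on $F^\circ$.

Let $T'_y$ be defined like $T_y$, with the sum restricted to $s\in W'$. Let $H_N\subset\mcD(\fh^\circ)\rtimes N$ be generated by $k[\fh]$, $N$ and the $T'_y$. Let $H'=H_c(W',F')$, and let $H'_N\subset H_N$ be generated by $H'$ and $N$. Then $H'_N$ is $N/W'$-graded with neutral component $H'$, and
\[
H_N=\mcD(F)\#H'_N .
\]
Finally put $\mcM=k[U]H\cong k[U]\otimes_{k[\fh]}H$, a subspace of $\mcD(\fh^\circ)\rtimes W$.

\begin{prop}\label{prop:res}
Let $I$ be an ideal of $H$ and put $I_N=H_N\cap\mcM I$.
\begin{enumerate}
\item $\mcM$ is a free left $H_N[\delta^{-1}]$-module on representatives of $N\backslash W$. The set $I_N$ is an ideal of $H_N$, and $\mcM/\mcM I$ is free over $(H_N/I_N)[\delta^{-1}]$ on the same elements.
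\item If $k=\CC$, there is an $N$-stable ideal $I'\subset H'$ such that
\[
(H_N/I_N)[\delta_0^{-1}]=\mcD(F^\circ)\#B_F,\qquad\text{where } B_F=H'_N/I'H'_N .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $H_U=H_N[\delta^{-1}]$. We have $T_y-T'_y\in k[U]W$ and $[T'_y,\varphi]\in k[U]W'$ for $\varphi\in k[U]$. So $\mcM$ is stable under left multiplication by the generators of $H_U$, and it contains $H_UW$. Conversely, $H_UW$ contains $k[U]$ and is stable under right multiplication by the generators of $H$. Hence
\[
\mcM=\bigoplus_{w\in N\backslash W}H_Uw .
\]

View $\mcM$ as a module over $k[U]\otimes k[\fh]$. The summand $H_Uw$ is supported on the union of the graphs $\{(v,g^{-1}v):v\in U\}$, $g\in Nw$. By \eqref{eq:free} these closed sets are disjoint for distinct cosets. So every submodule is the sum of its intersections with the summands. As $\mcM I$ is stable under right multiplication by $W$, we get $\mcM I=\bigoplus I_Uw$, where $I_U=H_U\cap\mcM I$.

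The set $I_U$ is a left ideal of $H_U$. For $a\in I_U$, the finite sum $a\delta^{-1}=\sum_{j\geq0}\delta^{-j-1}(\ad\delta)^ja$ lies in $I_U$, so $I_Uk[U]=I_U$. Therefore $I_UH_U\subset H_U\cap I_Uk[U]H\subset I_U$. Thus $I_U$ is a two-sided ideal, and it is the localization of $I_N$.

(2) We have $H_N[\delta_0^{-1}]=\mcD(F^\circ)\#H'_N$. Since $N/W'$ acts freely on $F^\circ$, the homogeneous components of this algebra have disjoint supports as $\CC[F^\circ]$-bimodules. So every ideal is $N/W'$-graded, and is generated by an $N$-stable ideal of $\mcD(F^\circ)\otimes H'$. The latter has the form $\mcD(F^\circ)\otimes I'$, because $\mcD(F^\circ)$ is simple with centre $\CC$.
\end{proof}

\subsection{The $p$-centre}

The next lemma is the reason for requiring the parameters to lie in $\ZZ_p$. Related descriptions of the $p$-centre and of $p$-curvature appear in \cite{BFG, EV}.

\begin{lem}\label{lem:centre}
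The central subalgebra $\FF[\partial^p]^W$ of $\mcD(\fh^\circ)_\FF\rtimes W$ is contained in $H_\FF$.
\end{lem}

\begin{proof}
Suppose first that $\fh$ has rank one, so that $W$ is cyclic of some order $m$. Then $T=x^{-1}(\eu+\gamma)$ with $\gamma=\sum_sc_s(s-1)\in\FF_pW$. Put $\gamma_j=x^j\gamma x^{-j}$. This element depends only on $j$ modulo $m$, and it lies in $\FF_pW\cong\FF_p^m$, so $\gamma_j^p=\gamma_j$. By the Chinese remainder theorem,
\[
x^{pm}T^{pm}=\prod_{j=0}^{pm-1}(\eu+\gamma_j-j)=\prod_{j=0}^{m-1}\big((\eu+\gamma_j)^p-(\eu+\gamma_j)\big)=(\eu^p-\eu)^m .
\]
The result does not depend on $c$. Hence $\partial^{pm}=T^{pm}\in H_\FF$.

In general, let $F$ be a hyperplane of the arrangement. The rank one case, applied to $(W',F')$, gives
\[
\FF[\partial^p]^W\subset\FF[\partial^p]^{W'}\subset H_{N,\FF}\subset\FF[U]H_\FF .
\]
As $F$ varies, the sets $U$ together with $\fh^\circ$ cover $\fh_\FF$ outside codimension two. Since $H_\FF$ is free over $\FF[\fh]$, the lemma follows.
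\end{proof}

\section{Invariants of quotients of rational Cherednik algebras}\label{sec:main}

In this section $H$ is defined over $\CC$. For an ideal $I$, let $r(I)$ be the number of $\tau\in\Irr W$ with $IL(\tau)=0$.

\subsection{The transversal algebras}

\begin{prop}\label{prop:gen}
For every ideal $I$ and every flat $F$, the pair $(B_F,0)$ has a weighted generator over $\CC$.
\end{prop}

\begin{proof}
Write $B=B_F$, so that $B_{(1)}=H'/I'$. In this proof $\mcO$ and $\eu$ refer to $H'$. Each $M\in\mcO$ has a \emph{canonical grading}: $M_n$ is the sum of the generalized eigenspaces of $\eu$ for the eigenvalues $\lambda$ with $n\leq\operatorname{Re}\lambda<n+1$. All morphisms in $\mcO$ preserve it. On any graded $H'$-module, the operator $\theta$ that acts by $\eu-n$ in weight $n$ is a natural $H'$-linear endomorphism. A grading of $M\in\mcO$ is the canonical one exactly when $\theta$ is killed by a polynomial with roots in the strip $0\leq\operatorname{Re}\lambda<1$.

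Let $P_\mcO$ be the sum of the indecomposable projective objects of $\mcO$, with the canonical grading. Choose a finite resolution $\tilde P$ of $P_\mcO$ by finitely generated graded projective $H'$-modules, and put $P=B_{(1)}\otimes_{H'}\tilde P$.

The category $\Perf_0(H')$ consists of the bounded complexes with homology in $\mcO$. It is generated by $\tilde P$, because $\mcO$ has finite global dimension. So $\tilde P$ and the Koszul complex generate the same thick subcategory, and (P1) follows by base change.

The modules $M^{(i)}=\Tor_i^{H'}(B,P_\mcO)$ are finitely generated and $F'^*$-torsion, so they lie in $\mcO$. We have $\mcE=\Hom_{H'}(\tilde P,B\otimes_{H'}\tilde P)$. By Lemma~\ref{lem:ext},
\[
H_i(\mcE)=\Hom_{H'}(P_\mcO,M^{(i)}),
\]
which vanishes for $i<0$. Since $\eu$ commutes with $N$, the operator $\theta$ on $B\otimes_{H'}\tilde P$ equals $1\otimes\theta$. Hence the grading of $M^{(i)}$ is the canonical one, and $H_i(\mcE)$ lies in weight zero. This proves (P2).

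The algebra $H_0(\mcE)$ is finite dimensional. Twisting by an element of $N$ permutes the indecomposable projectives, so $B_{(g)}\otimes_{H'}P_\mcO\cong B_{(1)}\otimes_{H'}P_\mcO$ for each $g\in N/W'$. Such an isomorphism is a unit in $H_0(\mcE)_{(g)}$. Thus $H_0(\mcE)$ is a crossed product, and the radical of its neutral component generates a nilpotent graded ideal. The quotient $C$ is a crossed product of a semisimple algebra by $N/W'$. By Maschke's theorem it is split, which proves (P3).
\end{proof}

\subsection{The choice of a prime}

\begin{lem}\label{lem:spread}
Fix finitely many ideals $I$ of $H$. For infinitely many primes $p$ there is an embedding $R=\ZZ_p\subset\CC$ such that the following hold for each of these ideals.
\begin{enumerate}
\item $|W|$ divides $p-1$, and $\fh$, $c$, the arrangement and the decompositions $\fh=F\oplus F'$ are defined over $R$.
\item $I$ is spanned by $I_R=I\cap H_R$, and the ideal $\pi((I_R)_0)$ of $RW$ is generated by a central idempotent.
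\item For each flat $F$, the image $B_{F,R}$ of $H'_{N,R}$ in $B_F$ satisfies $\CC\otimes_RB_{F,R}=B_F$, and $(B_{F,R},0)$ has a weighted generator.
\end{enumerate}
\end{lem}

\begin{proof}
We construct a finitely generated subring $R_0\subset\CC$ by finitely many enlargements. First we put into $R_0$ the number $1/|W|$, the $|W|$-th roots of unity, and the coefficients of the data in (1). We invert all nonzero minors of the matrix of the arrangement. We add the coefficients of homogeneous generators of the ideals $I$ and $I'$. The ideal $\pi(I_0)\subset\CC W$ is generated by a central idempotent, and we add the coefficients of a preimage of it in $I_0$.

For each $F$, the generators of $I'$ define a model $B$ of $B_F$ over $R_0$. By generic freeness, applied to the associated graded module, we may assume that $B$ is free over $R_0$. The complex $P$ of Proposition~\ref{prop:gen} is given by finitely many matrices, so we may assume that it is defined over $R_0$. Condition (P1) says that $P$ and the Koszul complex are each a retract of a finite iterated cone of shifts of the other. This involves finitely many maps and homotopies, so we may assume that it holds over $R_0$.

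The homology of $B\otimes_{B_{(1)}}P$ is now finitely generated over the noetherian ring $H'_{R_0}$, and it is $F'^*$-torsion. So it is finitely generated over $R_0[T']$. Hence, for each $n$, its part of weight $\geq n$ is a finitely generated $R_0$-module. As $P$ is a bounded complex of finitely generated graded projectives, the same holds for $H_*(\mcE)$. The modules that have to vanish in (P2) thus form one finitely generated $R_0$-module, whose complexification is zero. Inverting one element of $R_0$, we obtain (P2).

Condition (P3) concerns the finite $R_0$-algebra $H_0(\mcE)_0$. The quotient $C$, its homogeneous units and the matrix decompositions of its subalgebras are given by finitely many equations. So (P3) holds after a further enlargement. Since $\mcE$ is a bounded complex of flat modules, each of (P1)--(P3) survives any later base change.

By Cassels' embedding theorem \cite{Ca}, a finitely generated domain of characteristic zero embeds in $\ZZ_p$ for infinitely many $p$. Choose such an embedding of $R_0$. As $R_0$ is countable, the inclusion $R_0\subset\CC$ extends to an embedding of $\QQ_p$. Properties (1) and (2) are now clear. The algebra $R\otimes_{R_0}B$ is torsion free, so it equals $B_{F,R}$, and (3) follows.
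\end{proof}

Fix such a prime for an ideal $I$. Put $B=H/I$ and $B_R=H_R/I_R$. By Lemma~\ref{lem:centre}, the algebra $\bar B=B_\FF/\fm_WB_\FF$ is defined.

\begin{prop}\label{prop:good}
The algebra $B_R$ is good.
\end{prop}

\begin{proof}
It suffices to treat the stratum of each flat $F$. Apply Proposition~\ref{prop:res}(1) to $I_R$, and let $A_N$ be the resulting quotient of $H_{N,R}$. It embeds in $R[U]\otimes_{R[\fh]}B_R$, so it is torsion free over $R$. By flat base change its complexification is $H_N/I_N$.

Thus $A_N[\delta_0^{-1}]$ and $\mcD(F^\circ)\#B_{F,R}$ are torsion free quotients of $H_{N,R}[\delta_0^{-1}]$. By Proposition~\ref{prop:res}(2) they have the same complexification, so they coincide.

The bimodule $\mcM/\mcM I_R$ satisfies the hypotheses of Lemma~\ref{lem:exc}. The algebra $\FF[\partial^p]^W$ acts in the same way on both sides of its reduction, since it is central in $\mcD(\fh^\circ)_\FF\rtimes W$. By that lemma and \eqref{eq:straighten}, we must show that $\mcD(F^\circ)\#B_{F,R}$ is good on $0$.

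This is Lemma~\ref{lem:slice}. The weighted generator comes from Lemma~\ref{lem:spread}(3), the required homomorphism from Lemma~\ref{lem:centre} for $(W',F')$, and the goodness of $\mcD(F^\circ)\#C$ from Proposition~\ref{prop:arr} for the group $N/W'$.
\end{proof}

Let $\fm_+$ be the augmentation ideal of the central subalgebra $\FF[x^p:x\in\fh^*]^W$ of $H_\FF$, and put $B^{res}=\bar B/\fm_+\bar B$.

\begin{prop}\label{prop:restricted}
The algebra $B^{res}$ is finite dimensional and has $r(I)$ simple modules. The map $\bar B\to B^{res}$ is a homology equivalence.
\end{prop}

\begin{proof}
The symbols of the elements of $\fm_W$ generate an ideal of finite codimension in $\FF[\fh^*]$. So $\bar B$ is a finitely generated $\FF[\fh]$-module. It follows that $B^{res}$ is finite dimensional and that the weights of $\bar B$ are bounded below. A power of $\fm_+\bar B$ therefore lies in positive weights, and Lemma~\ref{lem:formal} gives the last statement.

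Over a finite dimensional graded algebra, the simple modules correspond to the graded simple modules up to shift \cite{GoG}. Central homogeneous elements of nonzero weight kill each $L(\tau)$. So the simple $B^{res}$-modules are the modules $L(\tau)$ over $\FF$ that are killed by $I_R$. By \eqref{eq:top} they correspond to the irreducible representations killed by the idempotent of Lemma~\ref{lem:spread}(2). The number of these is the same over $\FF$ and over $\CC$, and by \eqref{eq:top} again it equals $r(I)$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $W\subset GL(\fh)$ be any finite group, let $c$ be any parameter, and let $I\subset J$ be ideals of $H=H_c(W,\fh)$.
\begin{enumerate}
\item $KH_0(H/I)$ is free of rank $r(I)$, and any basis induces $E(\CC)^{r(I)}\simeq E(H/I)$ for every homology theory $E$.
\item $KH_0(H/I)\to KH_0(H/J)$ is surjective. The group $KH_0(J/I)$ is free of rank $r(I)-r(J)$, and any basis induces $E(\CC)^{r(I)-r(J)}\simeq E(J/I)$.
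\item Let $e\in H/I$ be an idempotent, let $A=e(H/I)e$, and let $r$ be the number of $\tau$ with $IL(\tau)=0$ and $eL(\tau)\neq0$. Then $KH_0(A)$ is free of rank $r$, and any basis induces $E(\CC)^r\simeq E(A)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $B=H/I$, and choose $p$ as in Lemma~\ref{lem:spread} for both $I$ and $J$. By Proposition~\ref{prop:good} and Lemma~\ref{lem:cell}(1), the algebra $B$ is cellular and $\Gamma(B)\simeq\Gamma(B_R)\simeq\Gamma(B_\FF)$. Goodness, Proposition~\ref{prop:restricted} and Lemma~\ref{lem:formal}(1) then give
\begin{equation}\label{eq:final}
\Gamma(B)[1/p]\simeq K_0(B^{res})[1/p]\cong\ZZ[1/p]^{r(I)},
\end{equation}
in degree $0$. The perfect complex $\Gamma(B)$ does not depend on $p$, and \eqref{eq:final} holds for two different primes. Hence $\Gamma(B)\simeq\ZZ^{r(I)}$, and (1) follows from Lemma~\ref{lem:cell}(2).

The first equivalence in \eqref{eq:final} is compatible with $H/I\to H/J$. A surjection of finite dimensional algebras induces a surjection on $K_0$. So the cokernel of $KH_0(H/I)\to KH_0(H/J)$ vanishes after inverting either of two primes, and it is zero. The fibre $KH(J/I)$ is therefore a free $K(\CC)$-module of rank $r(I)-r(J)$. Since \eqref{eq:assembly} is natural, this proves (2).

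For (3), let $J$ be the preimage of $BeB$ in $H$. By Lemma~\ref{lem:formal}, $E(A)\simeq E(J/I)$ compatibly with \eqref{eq:assembly}, and $r=r(I)-r(J)$.
\end{proof}

Every quotient of $e_WHe_W$ has the form $e_W(H/I)e_W$, so part (3) covers these algebras too.

Give $A$ the finest locally convex topology, and let $\mcL_q$, $q\geq1$, be a Schatten ideal. The topological $K$-groups of \cite{CuT} are $kk_n^{\mcL_q}(\CC,A)=kk_n^{alg}(\CC,A\otimes_\pi\mcL_q)$.

\begin{cor}
Let $A$ and $r$ be as in Theorem~\ref{thm:main}(3).
\begin{enumerate}
\item $KH_n(A\otimes D)\cong KH_n(D)^r$ for every $\CC$-algebra $D$ and every $n\in\ZZ$.
\item $kk_0^{\mcL_q}(\CC,A)\cong KH_0(A)\cong\ZZ^r$ and $kk_1^{\mcL_q}(\CC,A)=0$.
\item $HP_1(A)=0$, and the Chern character gives $KH_0(A)\otimes\CC\cong HP_0(A)$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1) and (3), take $E=KH(-\otimes D)$ and $E=HP$. For (2), Corti\~nas and Thom \cite{CoT} proved that $kk_n^{alg}(\CC,L\otimes_\pi\mcL_q)=KH_n(L\otimes_\pi\mcL_q)$ for every locally convex algebra $L$. For $L=\CC$ this group is $\ZZ$ in even degrees and $0$ in odd degrees. As $A$ is a countable locally convex sum of lines and $\mcL_q$ is a Banach space, $A\otimes_\pi\mcL_q$ is the algebraic tensor product. Now use (1) with $D=\mcL_q$.
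\end{proof}

The surjectivity in Theorem~\ref{thm:main}(2) has a consequence that does not mention $K$-theory.

\begin{cor}
Let $L_1,\dots,L_m$ be the finite dimensional simple $H$-modules. Their $W$-characters form part of a $\ZZ$-basis of the character ring of $W$. Equivalently, the matrix of multiplicities $[L_i:\tau]$ has rank $m$ modulo every prime.
\end{cor}

\begin{proof}
The $L_i$ lie in $\mcO$, so there are finitely many. Let $J$ be their common annihilator, so that $H/J=\prod_i\End(L_i)$. By Quillen's theorem \cite[\S6]{Qu}, $KH_0(H)=K_0(H)$ is free on the classes of the modules $H\otimes_{\CC W}\tau$. The image of such a class in $K_0(H/J)=\ZZ^m$ is $([L_i:\tau])_i$. These vectors generate $\ZZ^m$ by Theorem~\ref{thm:main}(2).
\end{proof}

\begin{exs}
We compute $r$ for two families of spherical subalgebras $A=e_WHe_W$.
\begin{enumerate}
\item Let $W$ be cyclic of order $m$, acting on $\CC$. Then $A$ is generated by $x^m$, $T^m$ and $\eu$. In the notation of Lemma~\ref{lem:centre}, $x^mT^m=\prod_{j=0}^{m-1}(\eu+\gamma_j-j)$, and $\gamma_1,\dots,\gamma_{m-1}$ act on $e_W$ by arbitrary scalars. So every generalized Weyl algebra $\CC[h](\sigma,P)$ with $\sigma$ a nontrivial translation and $\deg P=m$ occurs as $A$. Its simple highest weight modules correspond to the distinct roots of $P$. We recover the groups found for these algebras in \cite{GV}.

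\item Let $W=S_n$ act on its reflection representation, and let $c=-a/d$ with $0<a<d\leq n$ and $\gcd(a,d)=1$. These parameters are aspherical \cite{BE} and $A$ is simple \cite{Lo}. Hence $e_WL(\tau)\neq0$ exactly when $L(\tau)$ is not torsion over $\CC[T]$. By \cite[\S5]{GGOR}, such modules correspond to the simple modules of the Hecke algebra of $S_n$ at a primitive $d$-th root of unity. So $r$ is the number of partitions of $n$ with no part divisible by $d$. At spherical parameters, $r$ is the number of all partitions of $n$.
\end{enumerate}
\end{exs}

\end{document}
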